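\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ser}{[[\bx,\by]]}

\begin{document}

\title[Bipartite planar maps counted by degrees]
{Bipartite planar maps counted by degrees:\\
a short proof of the blossom tree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Schaeffer expressed the generating function of
bipartite planar maps, weighted by the degrees of their black and white
vertices and rooted at a black vertex of degree two, in terms of series
counting blossom trees. We give a short and self-contained proof of their
theorem, which covers all root degrees at once.

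The only combinatorial step is the contraction or deletion of one edge. We
substitute the tree series in the resulting equation, and conclude by
comparing the signs of the exponents on its two sides.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Physicists and combinatorialists have long been interested in counting
bipartite planar maps with prescribed degrees for the vertices of each
colour. This problem contains the Ising model on random planar lattices,
solved with matrix integrals in the eighties~\cite{BK,Kazakov}. In 2002,
Bousquet-M\'elou and Schaeffer~\cite{BMS} solved it for maps rooted at a
vertex of degree two, in terms of \emph{blossom trees}. Their proof has two
stages. They first open maps into balanced trees, and show by parallel
recursive decompositions that this is a bijection. They then remove the
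balance condition by re-rooting, which is delicate for trees of total charge
two.

Several other bijective routes are now known. The \emph{mobiles} of Bouttier,
Di Francesco and Guitter~\cite{BDG} record distances to a marked vertex, and
lead to an equivalent system of tree equations. Bernardi and Fusy~\cite{BF},
and Albenque, M\'enard and Tokka~\cite{AMT}, recover and extend the bijection
of~\cite{BMS} by means of canonical orientations. Albenque and
Bouttier~\cite{AB} cut the dual maps along directed geodesics into
\emph{slices}. They assemble slices into pointed maps and into maps with two
boundaries, and from these they derive the series of rooted maps, for any root
degree. This method was recently extended to mixed boundaries~\cite{BEL}.

A second line of work starts from the removal of one edge, in the manner of
Tutte~\cite{Tutte}. It yields the \emph{loop equations} of the two-matrix
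model, studied by Staudacher~\cite{Staudacher} and Eynard~\cite{Eynard}. These
equations are easy to write, and the difficulty is to solve them. For bounded
degrees they define an algebraic curve $E=0$, in which many coefficients are
unknown. In~\cite{Eynard}, these are fixed by requiring the curve to have
genus zero, an assumption supported there by a deformation argument. The curve
then has a rational parametrization, of a form found in~\cite{DKK}, whose
coefficients are essentially the series of blossom trees. The result is stated
for maps in~\cite[Thm.~8.3.1]{Eynard-book}, within the theory of spectral
curves and topological recursion.

\medskip
In this paper we start from the same equations, and show that they can be
solved in a few lines. The polynomial $E$ has two factorizations, one for each
colour. We substitute the tree series in both. At the lowest order where the
result could be nonzero, one factorization allows only positive exponents, and
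the other only nonpositive ones. So the result vanishes, and the theorem
follows. We need no correspondence between maps and trees, no orientation and
no geodesic. Nor do we have to compute $E$, to know its genus, or to bound the
degrees. On the other hand, the proof is not bijective.

Let us be precise about what is borrowed. The theorems are those
of~\cite{BMS} and of~\cite{Eynard,Eynard-book,AB}. Up to notation, the
recurrence and the factorizations of Section~\ref{sec:maps} are also
known~\cite{Staudacher,Eynard}, \cite[Ch.~8]{Eynard-book}; we prove them from
scratch. Our contribution is the argument of Section~\ref{sec:proof}, which to
our knowledge has not been applied to this problem before. Its principle is
classical: it is a formal counterpart of the use of Liouville's theorem in the
Wiener--Hopf method and in conformal welding (see~\cite{Teo} for welding in a
related setting). It is also reminiscent of Tutte's method of invariants, as
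developed in~\cite{BBM}. None of these works is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A first look at the results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{planar map} is a finite connected graph, possibly with loops and
multiple edges, embedded in the sphere and taken up to orientation preserving
homeomorphism. Each edge consists of two half-edges, and the degree of a
vertex is its number of half-edges. Our maps are \emph{rooted}: one corner is
marked, and its vertex is the root vertex. This amounts to choosing an
oriented edge leaving the root vertex, except for the map with no edge, which
we allow and which has one corner.

A map is \emph{bipartite} if its vertices are coloured in black and white so
that each edge joins two different colours. A white vertex of degree $k\ge1$
has weight $x_k$, and a black one has weight $y_k$. We write
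$\bx=(x_1,x_2,\ldots)$ and $\by=(y_1,y_2,\ldots)$. The word \emph{monomial}
always refers to a monomial in these variables. For a commutative ring $R$, we
denote by $R\ser$ the ring of all formal sums $f=\sum_m f_m\, m$, where $m$
runs over monomials and $f_m\in R$, and we write $[m]f=f_m$. As usual,
$\zs((z))$ is the ring of Laurent series in $z$ with finitely many negative
exponents.

%============================================================
\subsection{The blossom tree formula}
%============================================================

Consider the system
\begin{equation}\label{eq:trees}
\begin{aligned}
W(z)&=[z^{\ge0}]\sum_{k\ge0}x_{k+1}\big(z+B(z)\big)^k,\\
B(z)&=[z^{\le1}]\sum_{k\ge0}y_{k+1}\big(1/z+W(z)\big)^k,
\end{aligned}
\end{equation}
where the brackets keep the terms whose exponent in $z$ lies in the indicated
range. The coefficient of a monomial $m$ on the right depends only on the
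coefficients in $W$ and $B$ of the proper divisors of $m$. Hence the system
has a unique solution in $\zs[z,1/z]\ser$, and this solution vanishes at
$\bx=\by=0$. We set
\[
\alpha=z+B(z),\qquad \beta=1/z+W(z),
\]
and define, for all $i\in\zs$,
\begin{equation}\label{eq:WiBi}
W_i=[z^i]\sum_{k\ge0}x_{k+1}\alpha^k,\qquad
B_i=[z^i]\sum_{k\ge0}y_{k+1}\beta^k .
\end{equation}
Thus $W(z)=\sum_{i\ge0}W_iz^i$ and $B(z)=\sum_{i\le1}B_iz^i$.

These are the tree series of~\cite{BMS}. Take a bipartite plane tree carrying
unmatched half-edges, one of which is the root. Give the others a charge $+1$
at white vertices and $-1$ at black vertices. The tree is a \emph{blossom
tree} if the subtree starting at any non-root vertex has charge at least $0$
when this vertex is white, and at most $1$ when it is black. Splitting a tree
at its root vertex shows that $W_i$ (resp.~$B_i$) counts blossom trees of
charge $i$ with a white (resp.~black) root vertex. We shall only use the
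equations.

\begin{Theorem}[Bousquet-M\'elou and Schaeffer~\cite{BMS}]\label{thm:main}
Let $M(\bx,\by)$ count bipartite planar maps whose root vertex is black and
has degree $2$, each map being weighted by the product of the weights of its
vertices. Then
\[
M(\bx,\by)=y_2\left((W_0-B_2)^2+W_1-B_3-B_2^2\right).
\]
\end{Theorem}

%============================================================
\subsection{Roots of arbitrary degree}
%============================================================

For $p\ge0$, let $M_p$ count bipartite planar maps rooted at a black vertex of
degree $p$, where we now omit the weight of the root vertex. In particular,
$M_0=1$ and $M(\bx,\by)=y_2M_2$. Our proof determines all these series
together.

\begin{Theorem}[see \cite{Eynard,Eynard-book,AB}]\label{thm:all}
As formal power series in $z$,
\begin{equation}\label{eq:all}
\sum_{p\ge0}M_p\left(\frac{z}{1+zW(z)}\right)^{p+1}
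= z-\sum_{i\ge2}B_iz^i .
\end{equation}
\end{Theorem}

\noindent{\bf Remarks}\\
{\bf 1.} Theorem~\ref{thm:main} is read off from the coefficients of $z^2$ and
$z^3$ in this identity.\\
{\bf 2.} More generally, the Lagrange inversion formula turns~\eqref{eq:all}
into
\[
M_p=\frac1{p+1}\,[z^p]\,\big(1+zW(z)\big)^{p+1}
\Big(1-\sum_{i\ge2}iB_iz^{i-1}\Big).
\]

\medskip
\noindent{\bf Outline.}
In Section~\ref{sec:maps} we write a recurrence for maps whose root vertex
carries both colours, and recast it as a pair of factorizations. In
Section~\ref{sec:proof} we substitute the tree series and obtain both
theorems. Section~\ref{sec:ising}, which is not part of the proof, applies
Theorem~\ref{thm:all} to the Ising model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps with a two-coloured root}
\label{sec:maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%============================================================
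\subsection{Removing an edge}
%============================================================

Contracting an edge of a bipartite map merges two vertices of different
colours. This suggests colouring half-edges. For $i,j\ge0$, an
\emph{$(i,j)$-map} is a rooted planar map with black and white half-edges,
such that:
\begin{itemize}
\item the two halves of each edge have different colours;
\item at each non-root vertex, all half-edges have the same colour, which is
the colour of this vertex;
\item the root vertex has degree $i+j$, and turning counterclockwise around it
from the root corner, one meets $i$ white half-edges and then $j$ black ones.
\end{itemize}
The weight of such a map is the product of the weights of its non-root
vertices. Together with $i$ and $j$, it fixes the number of edges, so that
$(i,j)$-maps have a well-defined generating function $T_{i,j}\in\zs\ser$. By
definition, $T_{0,p}=M_p$. Reflecting the sphere and exchanging the colours
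gives
\begin{equation}\label{eq:sym}
T_{i,j}(\bx,\by)=T_{j,i}(\by,\bx).
\end{equation}

\begin{Lemma}\label{lem:tutte}
For $i,j\ge0$,
\[
T_{i+1,j}=\sum_{k\ge0}y_{k+1}T_{i,j+k}+\sum_{p=0}^{j-1}T_{0,p}\,T_{i,j-1-p}.
\]
\end{Lemma}

\begin{proof}
In an $(i+1,j)$-map, let $e$ be the edge containing the last white half-edge
of the root vertex.

If $e$ is not a loop, it leads to a black vertex, say of degree $k+1$.
Contract $e$. The $k$ other half-edges of this vertex are inserted at the root
between the $i$ remaining white half-edges and the $j$ black ones. We obtain
an $(i,j+k)$-map, and the weight is divided by $y_{k+1}$. For fixed $k$, this
is a bijection. Its inverse pulls the first $k$ black half-edges of the root
onto a new black vertex, joined to the root by a new edge.

If $e$ is a loop, its other half is the $(p+1)$st black half-edge of the root,
for some $p$ with $0\le p\le j-1$. The loop cuts the sphere into two discs.
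Delete $e$, and split the root vertex between these discs. The disc containing
the first $p$ black half-edges carries a $(0,p)$-map, and the other one an
$(i,j-1-p)$-map. Each pair of such maps arises exactly once: enclose the first
map in a loop, and insert it at the root of the second, after the white
half-edges and before the black ones.
\end{proof}

%============================================================
\subsection{Two factorizations}
%============================================================

We introduce two variables $a$ and $b$, and the series
\begin{align*}
H&=1+\sum_{i,j\ge0}T_{i,j}\,a^{-i-1}b^{-j-1},\\
K_\bullet&=a-\sum_{k\ge0}y_{k+1}b^k-\sum_{p\ge0}T_{0,p}\,b^{-p-1},\\
K_\circ&=b-\sum_{k\ge0}x_{k+1}a^k-\sum_{p\ge0}T_{p,0}\,a^{-p-1}.
\end{align*}
They belong to the ring $L\ser$, where $L=\zs[[1/a,1/b]][a,b]$ consists of the
series in which the exponents of $a$ and $b$ are bounded from above.

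\begin{Lemma}\label{lem:kernel}
The series $F_\bullet:=K_\bullet H$ contains no negative power of $b$, and
equals $a$ at $\bx=\by=0$. The series $F_\circ:=K_\circ H$ contains no
negative power of $a$, and equals $b$ at $\bx=\by=0$.
\end{Lemma}

\begin{proof}
For $j\ge0$, the coefficient of $b^{-j-1}$ in $K_\bullet H$ is
\[
-T_{0,j}+\sum_{i\ge0}a^{-i-1}\Big(aT_{i,j}-\sum_{k\ge0}y_{k+1}T_{i,j+k}
-\sum_{p=0}^{j-1}T_{0,p}\,T_{i,j-1-p}\Big).
\]
By Lemma~\ref{lem:tutte}, this equals
$-T_{0,j}+\sum_{i\ge0}\big(a^{-i}T_{i,j}-a^{-i-1}T_{i+1,j}\big)=0$.
At $\bx=\by=0$, both $K_\bullet-a$ and $H-1$ contain only negative powers
of~$b$. The same then holds for $F_\bullet-a$, which is therefore zero. The
statement on $F_\circ$ follows by the symmetry~\eqref{eq:sym}.
\end{proof}

The product $E:=K_\bullet K_\circ H$ can now be written in two ways:
\begin{equation}\label{eq:E}
K_\bullet F_\circ=E=K_\circ F_\bullet .
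\end{equation}
The two factors on the left contain no negative power of $a$, and the two
factors on the right contain no negative power of $b$. Consequently, $E$
belongs to $\zs[a,b]\ser$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Substituting the tree series}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%============================================================
\subsection{All root degrees: proof of Theorem~\ref{thm:all}}
%============================================================

We want to set $a=\alpha$ and $b=\beta$ in~\eqref{eq:E}. Let us first check
that this makes sense. The series $z\beta=1+zW(z)$ lies in $\zs[z]\ser$ and
equals $1$ at $\bx=\by=0$, so it is invertible in this ring. Likewise,
$\alpha/z=1+B(z)/z$ is invertible in $\zs[1/z]\ser$. Hence, for $n\ge0$,
\begin{equation}\label{eq:powers}
\beta^{-n}\in z^n\,\zs[z]\ser
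\qquad\text{and}\qquad
\alpha^{-n}\in z^{-n}\,\zs[1/z]\ser .
\end{equation}
Any power series in $1/\beta$ is thus a well-defined power series in $z$, and
any power series in $1/\alpha$ is a well-defined power series in $1/z$. As a
monomial has finitely many divisors, the substitution defines two ring
homomorphisms
\begin{align*}
\zs((1/b))[a]\ser&\longrightarrow\zs((z))\ser,\\
\zs((1/a))[b]\ser&\longrightarrow\zs((1/z))\ser .
\end{align*}
The first one applies to $K_\bullet$ and $F_\circ$, and the second one to
$K_\circ$ and $F_\bullet$. They agree on $\zs[a,b]\ser$, which they send into
$\zs[z,1/z]\ser$. In particular they agree on $E$, and~\eqref{eq:E} becomes
\begin{equation}\label{eq:key}
D_\bullet\, F_\circ(\alpha,\beta)=E(\alpha,\beta)
=D_\circ\, F_\bullet(\alpha,\beta),
\end{equation}
where $D_\bullet=K_\bullet(\alpha,\beta)$ and
$D_\circ=K_\circ(\alpha,\beta)$.

We now use the tree equations~\eqref{eq:trees}--\eqref{eq:WiBi}. They give
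\begin{align*}
D_\bullet&=z-\sum_{i\ge2}B_iz^i-\sum_{p\ge0}M_p\,\beta^{-p-1},\\
D_\circ&=\frac1z-\sum_{i\le-1}W_iz^i-\sum_{p\ge0}T_{p,0}\,\alpha^{-p-1}.
\end{align*}
Since $M_0=1$ and $1/\beta=z/(1+zW(z))=z+O(z^2)$, the term in $z$ cancels in
$D_\bullet$. In view of~\eqref{eq:powers}, \emph{all exponents of $z$ in
$D_\bullet$ are at least $2$, and all exponents of $z$ in $D_\circ$ are at
most $-1$.}

We claim that $[m]D_\bullet=[m]D_\circ=0$ for every monomial $m$. By
induction, assume that this holds for all proper divisors of $m$ (there is
nothing to assume if $m=1$). At $\bx=\by=0$ we have
$F_\circ(\alpha,\beta)=1/z$ and $F_\bullet(\alpha,\beta)=z$, by
Lemma~\ref{lem:kernel}. Extracting the coefficient of $m$ in~\eqref{eq:key}
thus gives
\[
z^{-1}\,[m]D_\bullet=z\,[m]D_\circ .
\]
The left-hand side contains only positive powers of $z$, and the right-hand
side contains none. So both vanish, which proves the claim.

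Hence $D_\bullet=0$, and this is exactly~\eqref{eq:all}. \qed

%============================================================
\subsection{Root degree two: proof of Theorem~\ref{thm:main}}
%============================================================

We have
\[
\frac{z}{1+zW(z)}=z-W_0z^2+(W_0^2-W_1)z^3+O(z^4).
\]
The coefficients of $z^2$ and $z^3$ in~\eqref{eq:all} therefore read
\[
M_1-W_0=-B_2,\qquad M_2-2W_0M_1+W_0^2-W_1=-B_3 .
\]
Thus $M_1=W_0-B_2$, and
\[
M_2=W_0^2-2W_0B_2+W_1-B_3=(W_0-B_2)^2+W_1-B_3-B_2^2 .
\]
It remains to multiply by the weight $y_2$ of the root vertex. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Ising model on tetravalent maps}
\label{sec:ising}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Because the root has degree $2$ in Theorem~\ref{thm:main}, the Ising model on
tetravalent maps is solved in~\cite{BMS} through an integral, evaluated by
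computer algebra. As noted in the foreword of that paper, a formula for all
root degrees avoids this step. Here is the calculation.

Let $I(X,Y,u)$ count planar maps in which all vertices have degree $4$ and are
coloured black or white, with the sole constraint that the root vertex is
black. The variables $X$ and $Y$ mark white and black vertices, and $u$ marks
\emph{frustrated} edges, whose ends have different colours.

\begin{propo}[Ising on tetravalent maps]
Let $P$, $W_1$ and $W_3$ be the power series in $x,y,v$ defined by
\begin{gather*}
P=1+3xyP^3+v^2\,\frac{P(1+3xP)(1+3yP)}{(1-9xyP^2)^2},\\
W_1=\frac{vP(1+3xP)}{1-9xyP^2},\qquad W_3=xP^3 .
\end{gather*}
Then, with $g=v/(1-v^2)$,
\[
I(xg^2,yg^2,1/v)=y\big(W_3+2W_1^2-3vW_1W_3\big)
-3y^2\big(W_1^4+7W_1^2W_3+W_3^2\big).
\]
\end{propo}

\begin{proof}
Set $x_2=y_2=v$, $x_4=x$, $y_4=y$, and all other weights to zero. As
in~\cite{BMS}, subdivide the edges by vertices of degree $2$ in all ways that
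make the map bipartite. A non-frustrated edge takes an odd number of new
vertices and contributes $g$. A frustrated edge takes an even number and
contributes $g/v$. Since a tetravalent map has twice as many edges as
vertices, $I(xg^2,yg^2,1/v)=yM_4$.

With these weights, the solution of~\eqref{eq:trees} is odd in $z$, and
$W(z)=W_1z+W_3z^3$. Writing $P=1+B_1$, we find
\begin{align*}
W_1&=vP+3xP^2B_{-1}, & W_3&=xP^3,\\
B_{-1}&=v+3yW_1, & P&=1+3yW_3+W_1B_{-1}.
\end{align*}
Solving the two equations on the left for $W_1$ and $B_{-1}$ gives the
parametrization of the statement. Moreover, by~\eqref{eq:WiBi},
\[
B_3=vW_3+yW_1(W_1^2+6W_3),\qquad B_5=3yW_3(W_1^2+W_3).
\]
Finally, the coefficients of $z^3$ and $z^5$ in~\eqref{eq:all} give
$M_2=W_1-B_3$ and
\[
M_4=3W_1M_2-W_1^2+W_3-B_5=W_3+2W_1^2-3W_1B_3-B_5 .
\]
Replacing $B_3$ and $B_5$ by their values completes the proof.
\end{proof}

\noindent{\bf Remark.}
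The terms of degree at most two in $X$ and $Y$ are
$2Y+9Y^2+XY(8u^2+u^4)$. After exchanging the colours, they agree with the
direct count of small maps in~\cite{BMS}.

\end{document}
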